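\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\irr}{\operatorname{irr}}
\newcommand{\gon}{\operatorname{gon}}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Ex}[Thm]{Example}

\title[Degree of irrationality of elliptic surfaces via plane models]
{Degree of irrationality of elliptic surfaces\\ via plane models of the fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lee and Zhang that an elliptic surface $S\to C$ with a section satisfies
$\min\{\chi(\cO_S),\,2\gon(C)\}\le\irr(S)\le2\gon(C)$.
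The lower bound is read off from the equation of the image of $S$ in $C\times\PP^2$. Canonical forms and the Cayley--Bacharach property play no role. The same argument determines the fundamental line bundles for which $\irr(S)=\chi(\cO_S)<2\gon(C)$ can occur, and it extends to fibers of higher genus and to every characteristic.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The ground field is $\CC$, except in Proposition~\ref{general}. For a smooth projective surface $S$, the \emph{degree of irrationality} is
\[
\irr(S):=\min\{\deg\varphi \mid \varphi:S\dashrightarrow\PP^2 \text{ is a dominant rational map}\}.
\]
Its analogue for a curve $C$ is the \emph{gonality} $\gon(C)$, the least degree of a nonconstant rational function on $C$. We refer to Chen and Martin \cite{CM26} for a survey of these invariants.

Suppose that $f:S\to C$ is an elliptic surface with a section. The main theorem of Lee and Zhang \cite[Theorem 2.2]{LZ} states that
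\[
\min\{\chi(\cO_S),\,2\gon(C)\}\le\irr(S)\le2\gon(C).
\]
They attribute the upper bound to Yoshihara. They also show that the lower bound is sharp and survives in the presence of multiple fibers \cite[Remarks 2.6 and 2.7]{LZ}.

Their proof of the lower bound, the only earlier one we know, runs as follows. Kodaira's canonical bundle formula and Serre duality provide canonical forms that separate points on different fibers of $f$. These are played against the Cayley--Bacharach property of a general fiber of $\varphi$, which comes from the trace map on holomorphic forms (see \cite{Ba12, BDELU}). When two points of a general fiber of $\varphi$ lie on one fiber of $f$, they pass to the preimage of a general line, use its irreducibility to form a second auxiliary curve, and apply the monotonicity of gonality under coverings.

In Theorem~\ref{main} we reprove the theorem without any of these steps. The image of $(f,\varphi)$ is a surface $Y\subset C\times\PP^2$, so it has a single equation, with coefficients in a line bundle $\cN$ on $C$. Both terms of the minimum come from $\cN$. A ratio of two coefficients gives $\deg\cN\ge\gon(C)$, which suffices unless $S\to Y$ is birational. In the birational case, the ideal sequence of $Y$ gives a nonzero map
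\[
\cN^{-1}\longrightarrow R^1f_*\cO_S,
\]
and comparing degrees yields $\deg\varphi\ge\chi(\cO_S)$. The argument does not see the singularities of $Y$, the multiple fibers of $f$, or whether $f$ is relatively minimal.

Some of the ideas have precedents. Our two cases correspond to the cases $r\ge2$ and $r=1$ in the proof of Lee and Zhang. For maps of degree three, the family of plane curves formed by the images of the fibers already appears in Pompilj's work on triple planes, as presented by Ciliberto and Miranda \cite[Section 2]{CM25}. The map displayed above is a dual form of the classical description of differentials on a plane curve by adjoint curves, although we do not use that description.

\medskip

Section 2 contains the whole proof of the theorem. Section 3, which is not needed for it, draws further consequences from the argument: a strengthening of \cite[Proposition 2.9]{LZ}, an example concerning \cite[Question 2.10]{LZ}, and a bound for fibrations of any positive genus in any characteristic.

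\section{Bounds for the degree of irrationality}

By an \emph{elliptic surface} we mean a smooth projective surface $S$ with a morphism $f:S\to C$ onto a smooth projective curve, whose fibers are connected and whose general fiber has genus one. We do not require $f$ to be relatively minimal. One has $f_*\cO_S=\cO_C$, and $R^1f_*\cO_S$ is a line bundle \cite[Chapter III, \S11]{BHPV}. Its dual $\cL$ is the \emph{fundamental line bundle}. Blowing up a point of $S$ changes neither $\cL$ nor $\chi(\cO_S)$.

The next lemma is standard.

\begin{Lem}\label{leray}
We have $\deg\cL=\chi(\cO_S)$. If this number is positive, then $q(S)=g(C)$.
\end{Lem}

\begin{proof}
The Leray spectral sequence gives $\chi(\cO_S)=\chi(\cO_C)-\chi(\cL^{-1})$ and $q(S)=g(C)+h^0(\cL^{-1})$. The first expression equals $\deg\cL$ by Riemann--Roch, and $h^0(\cL^{-1})=0$ when $\deg\cL>0$.
\end{proof}

Together with Lemma~\ref{leray}, the following statement contains all of \cite[Theorem 2.2]{LZ}.

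\begin{Thm}[Lee--Zhang]\label{main}
Every elliptic surface $f:S\to C$ satisfies
\[
\irr(S)\ge\min\{\chi(\cO_S),\,2\gon(C)\}.
\]
If $f$ has a section, then also $\irr(S)\le2\gon(C)$.
\end{Thm}

\begin{proof}
Let $\varphi:S\dashrightarrow\PP^2$ be dominant of degree $d$. After blowing up $S$, we may take $\varphi$ to be a morphism. Let $Y\subset C\times\PP^2$ be the image of $(f,\varphi)$, and let $\nu:S\to Y$ be the induced map. Then $Y$ is an integral surface mapping onto both factors. Since $\operatorname{Pic}(C\times\PP^2)=\operatorname{Pic}(C)\times\mathbb Z$, it is cut out by a section
\[
\sum_{|I|=e}a_I\,x^I,\qquad a_I\in H^0(C,\cN),
\]
of some line bundle $\cN\boxtimes\cO(e)$; here $x^I$ runs over the monomials of degree $e$ on $\PP^2$. The projection $Y\to\PP^2$ has degree $\deg\cN$, so
\[
d=\deg\nu\cdot\deg\cN.
\]

\emph{Case 1: $\deg\nu\ge2$.} The $a_I$ are not all proportional. Otherwise the equation would factor as $a\cdot G(x)$, and $Y$ would lie over finitely many points of $C$ or over a curve in $\PP^2$. So some ratio $a_I/a_J$ is a nonconstant function on $C$, of degree at most $\deg\cN$. Hence $d\ge2\deg\cN\ge2\gon(C)$.

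\emph{Case 2: $\deg\nu=1$.} Push the sequence
\[
0\longrightarrow\cN^{-1}\boxtimes\cO(-e)\longrightarrow\cO_{C\times\PP^2}\longrightarrow\cO_Y\longrightarrow0
\]
forward by the projection $p:C\times\PP^2\to C$. As $H^1(\PP^2,\cO)=H^2(\PP^2,\cO)=0$, we get the isomorphism in
\begin{equation}\label{key}
\cN^{-1}\otimes H^2(\PP^2,\cO(-e))\;\simeq\;R^1p_*\cO_Y\xrightarrow{\ \nu^*\ }R^1f_*\cO_S=\cL^{-1}.
\end{equation}
At the generic point $\eta$ of $C$, the arrow is $H^1(Y_\eta,\cO)\to H^1(S_\eta,\cO)$. This map is surjective: $\nu:S_\eta\to Y_\eta$ is a finite birational morphism of curves, so $\nu_*\cO_{S_\eta}/\cO_{Y_\eta}$ has finite support and has no $H^1$. The left side of \eqref{key} is a direct sum of copies of $\cN^{-1}$, so one copy maps nontrivially to $\cL^{-1}$. Hence $d=\deg\cN\ge\deg\cL=\chi(\cO_S)$. This proves the lower bound.

If $f$ has a section, a Weierstrass equation of the generic fiber exhibits $\CC(S)$ as a quadratic extension of $\CC(C)(u)$, with $u$ transcendental over $\CC(C)$. For $t\in\CC(C)$ of degree $\gon(C)$, we get $[\CC(S):\CC(t,u)]=2\gon(C)$.
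\end{proof}

\section{The equality case and other fibrations}

Lee and Zhang show that $\irr(S)=\chi(\cO_S)<2\gon(C)$ forces $h^0(C,\cL)\ge2$ \cite[Proposition 2.9]{LZ}. The proof above gives the exact condition on $\cL$.

\begin{Prop}\label{equality}
Let $\cL$ be a line bundle on $C$ with $0<\deg\cL<2\gon(C)$. There is an elliptic surface $S\to C$ with fundamental line bundle $\cL$ and $\irr(S)=\chi(\cO_S)$ if and only if $\cL$ is globally generated. In that case $S$ can be chosen to have a section.
\end{Prop}

\begin{proof}
Given such an $S$, apply the proof of Theorem~\ref{main} to a map of degree $\deg\cL$. Case 1 cannot occur. Case 2 gives a nonzero map $\cN^{-1}\to\cL^{-1}$ between line bundles of equal degree, so $\cN\simeq\cL$. The $a_I$ have no common zero, because $Y$ contains no plane $\{c\}\times\PP^2$. Thus $\cL$ is globally generated.

For the converse we use the base change construction of \cite[Remark 2.7]{LZ}. Two sections of $\cL$ without a common zero define $h:C\to\PP^1$ with $h^*\cO(1)\simeq\cL$. Take a rational elliptic surface $X\to\PP^1$ with a section, and compose with an automorphism of $\PP^1$ so that the fibers over the branch values of $h$ are smooth. Then $S=X\times_{\PP^1}C$ is a smooth elliptic surface with a section. Its fundamental line bundle is $h^*\cO(1)$, by flat base change. The projection $S\to X$ gives $\irr(S)\le\deg\cL$, and Theorem~\ref{main} gives the opposite inequality.
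\end{proof}

In \cite[Question 2.10]{LZ} it is asked whether every map of degree $\chi(\cO_S)<2\gon(C)$ essentially comes from such a base change. The next map does not. It is one of Pompilj's exceptional triple planes \cite[\S2.1]{CM25}, whose relevance Lee and Zhang anticipate.

\begin{Ex}
Let $C$ be an elliptic curve, $\cL$ a line bundle of degree three, and $a_0,a_1,a_2$ a basis of $H^0(C,\cL)$. Fix $o\in\PP^2$, choose general cubic forms $G_0,G_1,G_2$ vanishing at $o$, and put
\[
S=\{a_0G_0+a_1G_1+a_2G_2=0\}\subset C\times\PP^2.
\]
By Bertini's theorem, $S$ is smooth away from $C\times\{o\}$. It is also smooth along this curve, since the linear part of the equation at $o$ is a general pair of sections of $\cL$, and such a pair has no common zero. So $f:S\to C$ is a family of plane cubics with smooth total space and with the section $C\times\{o\}$. By the isomorphism in \eqref{key} with $e=3$, its fundamental line bundle is $\cL$. Adjunction gives $\omega_S\simeq f^*\cL$, so $S$ is minimal of Kodaira dimension one.

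The second projection $\varphi:S\to\PP^2$ has degree $3=\chi(\cO_S)<2\gon(C)$. For general $x\in\PP^2$, the image of $\varphi^{-1}(x)$ in $C$ is the divisor of $\sum_iG_i(x)a_i$. These divisors span the net $|\cL|$, because the $G_i$ are linearly independent. For a projection $X\times_{\PP^1}C\to X$, the corresponding divisors are the fibers of $C\to\PP^1$ and lie in a pencil. Hence $\varphi$ is not birationally of that form.
\end{Ex}

Finally, since no differential forms were used, the lower bound also applies to inseparable maps. The genus of the fibers enters only in the last comparison of degrees.

\begin{Prop}\label{general}
Over an algebraically closed field of any characteristic, let $f:S\to C$ be a morphism from a smooth projective surface to a smooth projective curve with $f_*\cO_S=\cO_C$. Assume that the generic fiber has arithmetic genus $\gamma\ge1$. Then every dominant rational map $S\dashrightarrow\PP^2$, separable or not, has degree
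\[
d\ge\min\left\{\frac{\chi(\cO_S)-(\gamma-1)(g(C)-1)}{\gamma},\ 2\gon(C)\right\}.
\]
\end{Prop}

\begin{proof}
The proof of Theorem~\ref{main} is unchanged up to the point in Case 2 where a direct sum of copies of $\cN^{-1}$ is shown to map onto $R^1f_*\cO_S$ at $\eta$. Choose $\gamma$ of the copies whose images form a basis of $H^1(S_\eta,\cO)$. The resulting map $(\cN^{-1})^{\oplus\gamma}\to R^1f_*\cO_S$ is injective, with cokernel of finite length. Since $\deg\cN=d$, Riemann--Roch and the Leray spectral sequence give
\[
\gamma\,(1-g(C)-d)\le\chi(R^1f_*\cO_S)=1-g(C)-\chi(\cO_S).
\]
That is, $\gamma d\ge\chi(\cO_S)-(\gamma-1)(g(C)-1)$.
\end{proof}

\end{document}
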